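# The exact bar theorem for HA^ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawai proved that every closed term of type $(\mathbb N\to\mathbb N)\to\mathbb N$ has a definable neighbourhood function for which $\mathrm{HA}^\omega$ proves bar induction. We determine how much induction this theorem needs and for which types of sequences it holds. As a consequence, the Oliva–Steila bound for definable bar recursion drops by two type levels, and the new bound is optimal. The theorem extends to sequences of type $\tau$ if and only if $\tau$ has level at most 1. At level 2, even the rule of decidable bar induction fails. We also find the exact supremum of the heights of Escardó's dialogue trees in each fragment of System T.

## 1. Introduction

$\mathrm{HA}^\omega$ is extensional Heyting arithmetic in all finite types, and $\mathsf T$ is its set of terms. Put $\operatorname{lev}\mathbb N=0$ and $\operatorname{lev}(\pi\to\rho)=\max(\operatorname{lev}\pi+1,\operatorname{lev}\rho)$. The fragment $\mathsf T_n$ allows the recursor $\mathsf{Rec}_\rho$ only when $\operatorname{lev}\rho\le n$.

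We write $\tau^*$ for the type of finite sequences over $\tau$, $\bar\alpha k$ for the first $k$ entries of $\alpha$, and $\hat a$ for $a$ followed by zeros. The formula $\forall b\sqsupseteq a\,\varphi(b)$ abbreviates $\forall c\,\varphi(a*c)$.

For $\gamma:\tau^*\to\mathbb N$, let $S_\gamma(a)$ mean $\gamma(a)>0$. We call $\gamma$ a *neighbourhood function* of $Y:(\mathbb N\to\tau)\to\mathbb N$ if
$$\forall\alpha\exists k\,S_\gamma(\bar\alpha k),\qquad S_\gamma(a)\to\gamma(a*b)=\gamma(a),\qquad S_\gamma(\bar\alpha k)\to\gamma(\bar\alpha k)=Y\alpha+1.$$
Bar induction is expressed by
$$\mathrm{Ind}(Q)\equiv\forall a\,(\forall x^\tau Q(a*x)\to Q(a)),\qquad \mathrm{BI}(P,Q)\equiv(P\subseteq Q\wedge\mathrm{Ind}(Q)\to Q(\langle\rangle)).$$
Spector's bar recursion asks for $f:\tau^*\to\sigma$ satisfying
$$f(a)=\begin{cases}Ga&\text{if }Y\hat a<|a|,\\ Ha(\lambda x.f(a*x))&\text{otherwise.}\end{cases}\tag{BR}$$

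### Previous results

* **Bar induction.** For $\tau=\mathbb N$ and closed $Y$, Kawai [8, Theorem 3.4] constructs a provable neighbourhood function $\gamma$ with $\mathrm{HA}^\omega\vdash\mathrm{BI}(S_\gamma,Q)$ for every $Q$. His translation sends $\mathsf T_n$ into $\mathsf T_{n+1}$, and he states no bound on induction. He deduces closure under the parameter-free rule of decidable bar induction. Howard [6] proved closure under a bar induction rule for systems with a Dialectica interpretation.

* **Bar recursion.** Schwichtenberg [14] proved that $\mathsf T$ is closed under (BR) for closed $Y,G,H$ and $\operatorname{lev}\tau\le1$. Kohlenbach [10] allowed parameters of level at most 1. The best general level bound I know is that of Oliva and Steila [12]: for $Y\in\mathsf T_n$ their solution lies in $\mathsf T_{n+m+2}$, where $m=\operatorname{lev}(\tau^*\to\sigma)$. They remark that it may not be optimal. Howard [7] analysed simple cases by ordinals, and Xu [19] recovers the Oliva–Steila construction from a general translation.

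* **Higher types.** Closure under (BR) is known to fail when $\operatorname{lev}\tau\ge2$ (see [12, §1]). This does not settle the rule of bar induction, whose premise requires a *provable* bar.

* **Heights.** Howard [6] bounded trees of unsecured sequences below $\varepsilon_0$. Escardó's dialogue trees $D(t)$ [1] underlie Kawai's proof. Xiao and Sun [18] proved that they have height below $\varepsilon_0$, as conjectured in [2]. Their bound is $\omega_{K+1}$, where $K$ is the largest level of a type occurring in $t$, $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$.

### New results

The *degree* of a formula is the largest type level of its modified realizers. Explicitly, prime formulas have degree $-\infty$, and
$$\deg(A\wedge B)=\max(\deg A,\deg B),\qquad \deg(A\vee B)=\max(0,\deg A,\deg B),$$
$$\deg\exists x^\rho B=\max(\operatorname{lev}\rho,\deg B).$$
If $\deg B=-\infty$, then $\forall xB$ and $A\to B$ have degree $-\infty$. Otherwise
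$$\deg\forall x^\rho B=\max(\operatorname{lev}\rho+1,\deg B),\qquad \deg(A\to B)=\max(\deg A+1,\deg B).$$
Let $\mathrm{HA}^\omega_k$ be the fragment with terms from $\mathsf T_k$ and induction for formulas of degree at most $k$. The union of these fragments is $\mathrm{HA}^\omega$.

**Theorem A (bar theorem with bounds).** Let $\operatorname{lev}\tau\le1$. Let $Y:(\mathbb N\to\tau)\to\mathbb N$ be a $\mathsf T_n$-term whose free variables have level at most 1. One can construct $\gamma\in\mathsf T_n$, with no further free variables, such that the following hold.

1. $\mathrm{HA}^\omega_n$ proves that $\gamma$ is a neighbourhood function of $Y$.
2. If $m\ge1+\operatorname{lev}\tau$, and $Q$ is a formula of $\mathrm{HA}^\omega_{n+m}$ of degree at most $m$ with arbitrary parameters, then $\mathrm{HA}^\omega_{n+m}\vdash\mathrm{BI}(S_\gamma,Q)$.
3. For every $\sigma$, with $m=\operatorname{lev}(\tau^*\to\sigma)$, some $\mathsf T_{n+m}$-term solves (BR) uniformly in $G,H$, provably in $\mathrm{HA}^\omega_{n+m}$.

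Kawai's theorem follows by taking $\tau=\mathbb N$ and $Y$ closed, and forgetting the bounds.

**Theorem B (optimality).** For every $n$ and every $\tau$ of level at most 1, there are closed $Y_n,Z_n\in\mathsf T_n$ of type $(\mathbb N\to\tau)\to\mathbb N$ with these properties.

1. For every $\sigma$, with $m=\operatorname{lev}(\tau^*\to\sigma)$, there are closed $G,H\in\mathsf T_{m-1}$ such that (BR) for $Y_n,G,H$ has no $\mathsf T_{n+m-1}$-definable solution.
2. For every $m\ge1+\operatorname{lev}\tau$, there is a formula $Q$ of $\mathrm{HA}^\omega_{n+m-1}$ of degree $m$ such that $\mathrm{HA}^\omega_{n+m-1}\nvdash\mathrm{BI}(S_\gamma,Q)$ whenever the closed term $\gamma$ denotes a neighbourhood function of $Z_n$.

**Theorem C (the range of types).** The *bar rule at type $\tau$* says: if $\mathrm{HA}^\omega$ proves $\forall\alpha\exists k\,P(\bar\alpha k)$ and $P(a)\to P(a*b)$, then it proves $\mathrm{BI}(P,Q)$ for every $Q$.

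1. The rule holds if $\tau$ and all parameters of $P$ have level at most 1.
2. For every $\tau$ of level at least 2, it fails for a quantifier-free $P$ without parameters. For $\tau=\mathbb N$, it fails for a quantifier-free $P$ with one parameter of level 2.
3. For every $\tau$ of level at least 2, there are a closed $Y:(\mathbb N\to\tau)\to\mathbb N$ and a formula $Q$ as follows. Provably, $Y$ has a neighbourhood function in $\mathsf T_0$. But $\mathrm{HA}^\omega\nvdash\mathrm{BI}(S_\gamma,Q)$ for every closed $\gamma$ that is provably a neighbourhood function of $Y$.

So at level 2 the bar theorem fails even for provably continuous functionals.

**Theorem D (dialogue heights).** The heights of $D(t)$, for closed $t:(\mathbb N\to\mathbb N)\to\mathbb N$ in $\mathsf T_n$, have supremum exactly $\omega_{n+3}$. The supremum is not attained.

The upper bound in Theorem D is the argument of [18], applied after normalising the finite term. The new part is the matching lower bound.

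## 2. Conventions and standard facts

The metatheory is classical. Unless stated otherwise, truth and definability refer to the full set-theoretic type structure.

We use the usual $\mathsf T_0$-codings [16, §1.8]. Tuples and finite sequences are coded without raising levels. If $\operatorname{lev}\pi\le\operatorname{lev}\rho$, then $\pi$ is a $\mathsf T_0$-definable retract of $\rho$. The elementary properties of these codings are provable in $\mathrm{HA}^\omega_0$.

A formula is *∃-free* if it contains neither $\exists$ nor $\vee$. AC is the axiom of choice in all finite types.

**(F1)** *Let $A$ and the sentences in $\Delta$ be ∃-free. If $\mathrm{HA}^\omega_k+\mathrm{AC}+\Delta\vdash\exists y\,A(\vec x,y)$, then $\mathrm{HA}^\omega_k+\Delta\vdash A(\vec x,t)$ for some $t(\vec x)\in\mathsf T_k$.*

This is the soundness of modified realizability [11, Ch. 5], with the levels recorded. Logic and AC have realizers in $\mathsf T_0$, apart from terms already occurring in the proof. The ∃-free axioms, including extensionality, need no realizers. Induction for $B$ is realized by simultaneous recursion at the realizer types of $B$, which have level at most $\deg B$. Its verification uses only ∃-free induction.

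**(F2)** *For any $A$, if $\mathrm{HA}^\omega\vdash\exists y\,A(\vec x,y)$, then $\mathrm{HA}^\omega\vdash A(\vec x,t)$ for some term $t(\vec x)$.* This follows from realizability with truth [11, Ch. 5].

**(F3)** *If the weakly extensional classical system $\mathrm{WE\text{-}PA}^\omega$ proves $\forall\vec x\exists\vec y\,A$, with $A$ quantifier-free and variables of any types, then so does $\mathrm{HA}^\omega$.* This follows from the negative translation and the Dialectica interpretation [11, Ch. 10].

For ordinals below $\varepsilon_0$ in Cantor normal form, we use the fundamental sequences
$$(\eta+\omega^{\theta+1})[x]=\eta+\omega^\theta(x+1),\qquad(\eta+\omega^\theta)[x]=\eta+\omega^{\theta[x]}\quad(\theta\text{ a limit}).$$
We also set $(\theta+1)[x]=\theta$ and $0[x]=0$. The fast-growing hierarchy is given by $F_0(x)=x+1$, $F_{\theta+1}(x)=F_\theta^{x+1}(x)$, and $F_\theta(x)=F_{\theta[x]}(x)$ at limits.

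**(F4)** *$F_{\omega_{r+1}}$ is not definable in $\mathsf T_r$.* The numerical functions of $\mathsf T_r$ are provably total in $I\Sigma_{r+1}$, and $F_{\omega_{r+1}}$ is not [3, 13, 17].

## 3. Proof of Theorem A

We translate a term so that it records how much of its input it reads. This device is familiar (see [19]), and the treatment of bars in Lemma 2 follows Kawai.

The improved bound comes from two choices. First, numerical arguments are passed by value, which permits a separate, cheaper induction for $\mathsf{Rec}_{\mathbb N}$. Second, $G$ and $H$ remain parameters and do not enter the interpretation of $\mathbb N$.

Fix $m,Q$ as in A(2). Until §3.3 we reason in $\mathrm{HA}^\omega_{n+m}$ under the hypothesis $\mathrm{Ind}(Q)$.

**Lemma 1.** If $\forall b\sqsupseteq a\,(|b|\ge k\to Q(b))$, then $Q(a)$.

*Proof.* Prove $\forall b\sqsupseteq a\,(|b|+j\ge k\to Q(b))$ by induction on $j$, using $\mathrm{Ind}(Q)$ for the step. This formula has degree at most $m$. Take $j=k$. ∎

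### 3.1 The translation

Regard a number $c$ as a pair $\langle\operatorname{val}c,\operatorname{use}c\rangle$, and put $\operatorname{ret}x=\langle x,0\rangle$. For $g:\mathbb N\to\mathbb N$, put
$$c\rhd g=\big\langle\operatorname{val}(g(\operatorname{val}c)),\ \max(\operatorname{use}c,\operatorname{use}(g(\operatorname{val}c)))\big\rangle.$$
For $g:\mathbb N\to\rho$, extend this pointwise by $(c\rhd g)\vec z=c\rhd(\lambda x.gx\vec z)$.

Let $\Omega=\mathbb N\to\tau$, which has level 1, and fix a fresh variable $\alpha:\Omega$. Treat $\alpha$ and the free variables of $Y$ as constants. For each term $t$ define a term $t^\bullet$ of the same type:

* $x^\bullet=\operatorname{ret}x$ for variables of type $\mathbb N$, and $z^\bullet=z$ for other variables.
* $(\lambda x.t)^\bullet=\lambda x.t^\bullet$.
* $(ts)^\bullet=s^\bullet\rhd t^\bullet$ if $s:\mathbb N$, and $(ts)^\bullet=t^\bullet s^\bullet$ otherwise.
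* $p^\bullet=\lambda\vec x.\operatorname{ret}(p\vec x)$ if $p$ is $0$, $\mathsf{Succ}$ or a free variable of $Y$.
* $\alpha^\bullet=\lambda i\vec x.\langle\alpha i\vec x,\,i+1\rangle$.
* $\mathsf{Rec}_{\mathbb N}^\bullet=\lambda yf.\,\mathsf{Rec}_{\mathbb N}(\operatorname{ret}y)(\lambda jc.\,c\rhd fj)$.
* $\mathsf{Rec}_\rho^\bullet=\mathsf{Rec}_\rho$ for $\rho\ne\mathbb N$.

By the level hypotheses, all the arguments $\vec x$ above are numerical. The translation maps $\mathsf T_n$ into $\mathsf T_n$.

### 3.2 The logical relation

For $X,V:\Omega\to\mathbb N$ define
$$\begin{aligned}
C(X,V)&\equiv\forall\alpha\,(\operatorname{val}(X\alpha)=V\alpha)\ \wedge\ \forall\alpha,\beta\,\big(\forall i<\operatorname{use}(X\alpha)\,(\alpha i=_\tau\beta i)\to X\beta=X\alpha\big),\\
\mathrm{Sec}_X(b)&\equiv\operatorname{use}(X\hat b)\le|b|,\\
A(X,a)&\equiv\forall b\sqsupseteq a\,(\mathrm{Sec}_X(b)\to Q(b)),\\
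B(X)&\equiv\forall a\,(A(X,a)\to Q(a)).
\end{aligned}$$
The formula $C$ is ∃-free, $\deg A\le m$, and $\deg B\le m+1$. Directly from the definitions,
$$\text{if }C(X,V)\text{ and }\mathrm{Sec}_X(b),\text{ then }X\alpha=X\hat b\text{ for every }\alpha\text{ extending }b.\tag{1}$$

Write $K\cdot Z=\lambda\alpha.K\alpha(Z\alpha)$ and $K_x=\lambda\alpha.K\alpha x$. Define a binary relation $R_\rho$ on $\Omega\to\rho$ by
$$\begin{aligned}
R_{\mathbb N}(X,V)&\equiv C(X,V)\wedge B(X),\\
R_{\mathbb N\to\rho}(K,W)&\equiv\forall x\,R_\rho(K_x,W_x),\\
R_{\pi\to\rho}(K,W)&\equiv\forall Z,Z'\,\big(R_\pi(Z,Z')\to R_\rho(K\cdot Z,W\cdot Z')\big)\qquad(\pi\ne\mathbb N).
\end{aligned}$$
Induction on types gives
$$\deg R_\rho\le m+\max(1,\operatorname{lev}\rho).\tag{2}$$
Indeed, in the last clause the antecedent contributes at most $m+\operatorname{lev}\pi+1$. The quantifiers contribute $\max(3,\operatorname{lev}\pi+1)$, which is no larger because $m\ge1$ and $\operatorname{lev}\pi\ge1$.

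**Lemma 2.** Let $X,V:\Omega\to\mathbb N$ and $K,W:\Omega\to\mathbb N\to\rho$. Put $E=\lambda\alpha.\,X\alpha\rhd K\alpha$.

1. If $\rho=\mathbb N$, $C(X,V)$ and $\forall x\,C(K_x,W_x)$, then $C(E,W\cdot V)$.
2. If $\rho=\mathbb N$, $C(X,V)$ and $\forall x\,B(K_x)$, then $A(E,a)\to A(X,a)$.
3. If $R_{\mathbb N}(X,V)$ and $R_{\mathbb N\to\rho}(K,W)$, then $R_\rho(E,W\cdot V)$.

*Proof.* For part 1, let $x=\operatorname{val}(X\alpha)=V\alpha$. Then $\operatorname{val}(E\alpha)=\operatorname{val}(K_x\alpha)=W\alpha(V\alpha)$. If $\beta$ agrees with $\alpha$ below $\operatorname{use}(E\alpha)$, then $X\beta=X\alpha$ and $K_x\beta=K_x\alpha$. Hence $E\beta=E\alpha$.

For part 2, assume $A(E,a)$. Let $b\sqsupseteq a$ satisfy $\mathrm{Sec}_X(b)$, and put $x=\operatorname{val}(X\hat b)$. Suppose $c\sqsupseteq b$ and $\mathrm{Sec}_{K_x}(c)$. By (1), $X\hat c=X\hat b$, so $\mathrm{Sec}_E(c)$ holds, and hence $Q(c)$. This proves $A(K_x,b)$. Now $B(K_x)$ gives $Q(b)$.

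Part 3 for $\rho=\mathbb N$ follows from parts 1 and 2 and $B(X)$. Let $\rho=\pi\to\rho'$ with $\pi\ne\mathbb N$, and assume $R_\pi(Z,Z')$. Apply the induction hypothesis at $\rho'$ to $\lambda\alpha x.K\alpha x(Z\alpha)$ and $\lambda\alpha x.W\alpha x(Z'\alpha)$. This suffices because $\rhd$ is defined pointwise. If $\pi=\mathbb N$, use a number $y$ in place of both $Z\alpha$ and $Z'\alpha$. ∎

**Lemma 3.** Let $t:\rho$ be a $\mathsf T_n$-term whose free variables of higher type are $\vec z$. If $R(Z_i,Z_i')$ holds for each $i$, then, for all values of the numerical variables,
$$R_\rho\big(\lambda\alpha.t^\bullet[\vec Z\alpha/\vec z],\ \lambda\alpha.t[\vec Z'\alpha/\vec z]\big).$$

*Proof.* We use external induction on $t$. Variables of higher type, abstractions, and applications to arguments of higher type follow from the definition of $R$. Applications to numerical arguments follow from Lemma 2(3).

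For $X=\lambda\alpha.\operatorname{ret}x$, every $b$ satisfies $\mathrm{Sec}_X(b)$, so $R_{\mathbb N}(X,\lambda\alpha.x)$ holds. This covers numerical variables, $0$, $\mathsf{Succ}$ and the parameters of $Y$.

*The constant $\alpha$.* Let $X=\lambda\alpha.\langle\alpha i\vec x,i+1\rangle$. The condition $C(X,\lambda\alpha.\alpha i\vec x)$ is immediate. Since $\mathrm{Sec}_X(b)$ means $|b|>i$, Lemma 1 gives $B(X)$.

*The constant $\mathsf{Rec}_\rho$ with $1\le\operatorname{lev}\rho\le n$.* Assume $R_\rho(Z,Z')$ and $R_{\mathbb N\to\rho\to\rho}(K,W)$. These are the base and the step for an induction on $k$ proving
$$R_\rho\big(\lambda\alpha.\mathsf{Rec}(Z\alpha)(K\alpha)k,\ \lambda\alpha.\mathsf{Rec}(Z'\alpha)(W\alpha)k\big).$$
By (2), this formula has degree at most $m+n$.

*The constant $\mathsf{Rec}_{\mathbb N}$.* Assume $R_{\mathbb N\to\mathbb N\to\mathbb N}(K,W)$ and fix $y$. Put
$$X^j=\lambda\alpha.\mathsf{Rec}_{\mathbb N}^\bullet\,y(K\alpha)j,\qquad V^j=\lambda\alpha.\mathsf{Rec}_{\mathbb N}\,y(W\alpha)j.$$
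Then $X^0=\lambda\alpha.\operatorname{ret}y$ and $X^{j+1}=\lambda\alpha.\,X^j\alpha\rhd K_j\alpha$. Lemma 2(1) and ∃-free induction give $C(X^j,V^j)$ for all $j$.

To prove $B(X^k)$, fix $a$ and assume $A(X^k,a)$. Lemma 2(2) gives $A(X^{j+1},a)\to A(X^j,a)$ for every $j$. Downward induction from $k$, on this formula of degree at most $m$, yields $A(X^0,a)$. Hence $Q(a)$. ∎

### 3.3 Conclusion

Put $X=\lambda\alpha.(Y\alpha)^\bullet$. Define $\gamma(a)=Y\hat a+1$ if $\mathrm{Sec}_X(a)$, and $\gamma(a)=0$ otherwise. This is a $\mathsf T_n$-term that does not depend on $Q$.

Under $\mathrm{Ind}(Q)$, Lemma 3 gives $C(X,Y)\wedge B(X)$. Since $S_\gamma$ coincides with $\mathrm{Sec}_X$, the instance $a=\langle\rangle$ of $B(X)$ proves **A(2)**.

Now take $Q\equiv(0=0)$. All the induction formulas above are then ∃-free, so $\mathrm{HA}^\omega_n\vdash C(X,Y)$. For $a=\bar\alpha(\operatorname{use}(X\alpha))$ we have $X\hat a=X\alpha$, and so $S_\gamma(a)$. The other two conditions on a neighbourhood function follow from (1). This proves **A(1)**.

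For A(3) we adapt Kawai's derivation of bar recursion. Given a quantifier-free $P$, put
$$\Phi_P(f,b)=\begin{cases}Gb&\text{if }P(b),\\Hb(\lambda x.f(b*x))&\text{otherwise,}\end{cases}\qquad Q_P(a)\equiv\exists f\,\forall b\sqsupseteq a\,\big(fb=_\sigma\Phi_P(f,b)\big).$$
The degree of $Q_P$ is $\operatorname{lev}(\tau^*\to\sigma)$.

**Lemma 4.** Let $\tau$ be any type, and let $P,G,H$ belong to the language of $\mathrm{HA}^\omega_k$. Then $\mathrm{HA}^\omega_k+\mathrm{AC}$ proves both $\mathrm{Ind}(Q_P)$ and $(\forall b\sqsupseteq a\,P(b))\to Q_P(a)$.

*Proof.* The second assertion is witnessed by $f=G$.

For the first, use AC to choose witnesses $f_x$ for $Q_P(a*x)$, and put $g(b)=f_{\hat b(|a|)}(b)$. Let $f(b)=\Phi_P(g,a)$ if $|b|=|a|$, and $f(b)=g(b)$ otherwise. The value $\Phi_P(f,b)$ depends on $f$ only at the one-step extensions of $b$. Hence the required equation holds at $a$. It also holds at every $b\sqsupseteq a*x$, because $f$ agrees with $f_x$ on all extensions of $a*x$. ∎

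Let $P(a)\equiv Y\hat a<|a|$, let $G,H$ be variables, and put $m=\operatorname{lev}(\tau^*\to\sigma)$. Reason in $\mathrm{HA}^\omega_{n+m}+\mathrm{AC}$.

If $S_\gamma(a)$, then $Y\hat b=Y\hat a$ for all $b\sqsupseteq a$. So Lemma 4 gives $Q_P(b)$ for all $b\sqsupseteq a$ with $|b|>Y\hat a$, and Lemma 1 gives $Q_P(a)$. Thus $S_\gamma\subseteq Q_P$, and A(2) yields $Q_P(\langle\rangle)$. By (F1), this has a witness in $\mathsf T_{n+m}$, verified without AC. This proves **A(3)**. ∎

## 4. Proof of Theorem B

### 4.1 Transfinite iteration

We use the classical correspondence between ordinal exponentiation and iteration at the next type, which goes back to Gentzen's jump.

Let $\mathcal X_0$ be a set with an operation $\lim:\mathcal X_0^{\mathbb N}\to\mathcal X_0$. Put $\mathcal X_{j+1}=\mathcal X_j^{\mathcal X_j}$, and extend $\lim$ pointwise. For $f\in\mathcal X_j$ with $j\ge1$, define
$$f^0=\mathrm{id},\qquad f^{\theta+1}=f\circ f^\theta,\qquad f^\theta=\lim_x f^{\theta[x]}\quad(\theta\text{ a limit}).$$
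Choose $L_0\in\mathcal X_0$ and $L_1\in\mathcal X_1$. For $j\ge2$, define $L_j\in\mathcal X_j$ by $L_jf=\lim_xf^{x+1}$. Write $\omega_0(\theta)=\theta$ and $\omega_{r+1}(\theta)=\omega_r(\omega^\theta)$.

**Lemma 5.** $L_1^{\omega_r(\theta)}L_0=L_{r+1}^\theta L_r\cdots L_0$, where application associates to the left.

*Proof.* For $0<\eta\le\omega^\theta$ we have $(\omega^\theta k+\eta)[x]=\omega^\theta k+\eta[x]$. Also, $\lim$ commutes with precomposition. Induction on $\eta\le\omega^\theta$ therefore gives $f^{\omega^\theta k+\eta}=f^\eta\circ f^{\omega^\theta k}$. It follows that $f^{\omega^\theta k}=(f^{\omega^\theta})^k$.

Next, $f^{\omega^\theta}=L_{j+1}^\theta f$ for $f\in\mathcal X_j$, by induction on $\theta$. The zero and limit cases follow from the definitions. The successor case follows from
$$f^{\omega^{\theta+1}}=\lim_x(f^{\omega^\theta})^{x+1}=L_{j+1}(f^{\omega^\theta}).$$
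The lemma now follows by induction on $r$. ∎

In this section we use two instances. Both have $\mathcal X_0=\mathbb N^{\mathbb N}$, $L_0=\mathsf{Succ}$ and $L_1g=\lim_xg^{x+1}$. In both, $\mathcal X_j$ has level $j+1$, and $L_j$ is $\mathsf T_{j-1}$-definable for $j\ge1$.

**Instance I.** For a parameter $\kappa:\mathbb N\to\mathbb N$, put $(\lim_xg_x)(i)=g_{\kappa i}(i+1)$. Define
$$p_0(i)=i,\qquad p_\theta(i)=p_{\theta[\kappa i]}(i+1)\quad(\theta>0).$$
Thus $p_\theta(0)$ is the least $r$ with $\theta[\kappa0]\cdots[\kappa(r-1)]=0$.

Induction on $\eta\le\omega^\theta$ gives $p_{\omega^\theta k+\eta}=p_{\omega^\theta k}\circ p_\eta$. Hence $p_{\omega^{\theta+1}}=L_1p_{\omega^\theta}$, and induction on $\theta$ gives $p_{\omega^\theta}=L_1^\theta L_0$. By Lemma 5,
$$p_{\omega_{n+1}}=L_{n+1}L_n\cdots L_0,\tag{3}$$
which is a $\mathsf T_n$-term in $\kappa$.

**Instance II.** Put $(\lim_xg_x)(i)=g_i(i)$. Then $L_1^\theta L_0=F_\theta$. For $m\ge1$, Lemma 5 gives
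$$F_{\omega_{n+m}}=L_m^{\omega_{n+1}}L_{m-1}\cdots L_0.\tag{4}$$
For the rest of this section, $L_j$ and $\lim$ refer to Instance II.

### 4.2 Proof of B(1)

Choose a $\mathsf T_0$-pairing $[\cdot,\cdot]:\mathbb N\to\tau\to\tau$ with projections $\operatorname{num}$ and $\operatorname{arg}$. Define
$$Y_n\alpha=p_{\omega_{n+1}}(0),\qquad\text{where }\kappa i=\operatorname{num}(\alpha(i+1)).$$
By (3), $Y_n\in\mathsf T_n$. For a nonempty sequence $a=\langle a_0,\dots,a_r\rangle$, put
$$o(a)=\omega_{n+1}[\operatorname{num}a_1]\cdots[\operatorname{num}a_r].$$
As a map into ordinal notations, $o$ is $\mathsf T_0$-definable. Moreover, $Y_n\hat a<|a|$ holds if and only if $o(a)=0$.

Both $\mathcal X_{m-1}$ and $\tau\to\sigma$ have level $m$. Choose $\mathsf T_0$-maps $e:\mathcal X_{m-1}\to(\tau\to\sigma)$ and $e'$ with $e'\circ e=\mathrm{id}$. Let $w_\theta=L_m^\theta L_{m-1}$.

For $h:\tau\to\sigma$, write $g_x=e'(\lambda y.h[x,y])$. For $a=\langle a_0,\dots,a_r\rangle$, put
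$$Ga=e(L_{m-1})(\operatorname{arg}a_r),\qquad 
Hah=\begin{cases}e(L_mg_0)(\operatorname{arg}a_r)&\text{if }o(a)\text{ is a successor},\\ e(\lim_xg_x)(\operatorname{arg}a_r)&\text{otherwise.}\end{cases}$$
On the empty sequence let both be zero. Then $G,H\in\mathsf T_{m-1}$.

Let $f$ solve (BR) for $Y_n,G,H$. We claim that
$$f(a)=e(w_{o(a)})(\operatorname{arg}a_r)$$
for all nonempty $a$, and argue by induction on $o(a)$. If $o(a)=0$, this is the definition of $G$. Otherwise the induction hypothesis gives $f(a*[x,y])=e(w_{o(a)[x]})(y)$. So in the call to $H$ we have $g_x=w_{o(a)[x]}$. The two cases of $H$ are then the successor and limit clauses for $w_{o(a)}$, which proves the claim.

In particular, $w_{\omega_{n+1}}=e'(\lambda y.f\langle[0,y]\rangle)$. If $f$ were $\mathsf T_{n+m-1}$-definable, then by (4) so would be $F_{\omega_{n+m}}$. This contradicts (F4). ∎

### 4.3 Proof of B(2)

Put $Z_n\alpha=\operatorname{num}(\alpha(Y_n\alpha))$ and $P(a)\equiv Y_n\hat a<|a|$.

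Suppose $r=Y_n\hat a\ge|a|$. The ordinal descent along $\hat a$ first reaches $0$ on reading entry $r$. The preceding ordinal is $1$, since $\theta[x]>0$ whenever $\theta>1$. Changing entry $r$ therefore leaves $Y_n$ unchanged and changes $Z_n$ arbitrarily. Thus $Z_n$ is not constant on the extensions of $a$.

Consequently, every neighbourhood function $\gamma$ of $Z_n$ satisfies the ∃-free sentence
$$\Delta\equiv\forall a\,\big(S_\gamma(a)\to\forall b\sqsupseteq a\,P(b)\big).$$
Take $\sigma$ of level $m$, take $G,H$ from B(1), and let $Q=Q_P$. Suppose that $\mathrm{HA}^\omega_{n+m-1}\vdash\mathrm{BI}(S_\gamma,Q)$. By Lemma 4,
$$\mathrm{HA}^\omega_{n+m-1}+\mathrm{AC}+\Delta\vdash Q(\langle\rangle).$$
Since $\Delta$ is true, (F1) gives a solution of (BR) in $\mathsf T_{n+m-1}$. This contradicts B(1). ∎

## 5. Infinite normal forms and the proof of Theorem D

Let $\mathcal X$ be a set with maps $\operatorname{leaf}:\mathbb N\to\mathcal X$ and $\operatorname{bind}:\mathcal X\times\mathcal X^{\mathbb N}\to\mathcal X$. Interpret types as full function spaces over $\mathcal X$, and extend $\operatorname{bind}$ pointwise to higher result types. Interpret the constants by
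$$0=\operatorname{leaf}0,\qquad\mathsf{Succ}\,d=\operatorname{bind}(d,j\mapsto\operatorname{leaf}(j+1)),\qquad\mathsf{Rec}\,a\,f\,d=\operatorname{bind}(d,j\mapsto r_j),$$
where $r_0=a$ and $r_{j+1}=f(\operatorname{leaf}j)r_j$. The standard model is the case $\mathcal X=\mathbb N$, $\operatorname{leaf}j=j$, $\operatorname{bind}(d,g)=g(d)$.

*Infinite terms* are well-founded typed expressions in a finite context. They have the form $t=\lambda\vec x.u$, with $\vec x$ possibly empty, where the ground terms $u$ are generated by
$$u::=j\ \mid\ \operatorname{case}(u;u_0,u_1,\dots)\ \mid\ x\,\vec t\ \mid\ (\lambda\vec x.u)\,\vec t.$$
Numerals are interpreted by $\operatorname{leaf}$, and $\operatorname{case}$ by $\operatorname{bind}$. In the last form $\vec x$ is nonempty. That form is a *redex*, and its *rank* is the type level of its abstraction.

Define $h(\lambda\vec x.u)=h(u)$. For ground $u$, let $h(u)=s+1$, where $s$ is the supremum of the heights of its immediate constituents.

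The next lemma uses Tait's method [15]; compare [18].

**Lemma 6.** For every ground $\mathsf T_n$-term there is a redex-free infinite term of height below $\omega_{n+2}$, in the same context, with the same value in all these models.

*Proof.* First put the finite term in η-long β-normal form, treating the recursors as constants. Then, working outwards, replace $\mathsf{Succ}\,u$ by $\operatorname{case}(u;1,2,\dots)$, and replace $\mathsf{Rec}_\rho\,a\,f\,u\,\vec z$ by
$$\operatorname{case}(u;r_0\vec z,r_1\vec z,\dots),\qquad r_0=a,\quad r_{j+1}=\lambda\vec y.f\,j\,r_j\,\vec y,$$
with the arguments $\vec y$ η-expanded. All resulting redexes have rank at most $n+1$. If the pieces of a replacement have height at most $\theta$, the result has height at most $\theta+\omega+1$. So the whole term has height below $\omega^2$.

If all $h(t_i)\le\theta$, induction on $u$ gives
$$h(u[\vec t/\vec x])\le\theta+h(u).$$
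Every redex created by this substitution has rank $\operatorname{lev}x_i$ for some $i$.

Suppose all redexes of $u$ have rank at most $r+1$. Transform its constituents recursively, and then contract the root if it is a redex of rank $r+1$. All redexes of the result have rank at most $r$. If $h(u)=s+1$, then by induction the transformed constituents have height at most $2^s$. So the result has height at most $2^s+2^s=2^{h(u)}$.

After $n+1$ such passes no redex remains. The first pass gives height below $\omega^\omega=\omega_2$. Each later pass sends heights below $\omega_k$ to heights below $\omega_{k+1}$. All steps preserve values. ∎

**Proof of Theorem D.** Dialogue trees are generated by leaves $\operatorname{leaf}j$ and nodes $\operatorname{ask}(i,\varphi)$, where $\varphi$ is a sequence of trees. Their heights are
$$\operatorname{ht}(\operatorname{leaf}j)=0,\qquad\operatorname{ht}(\operatorname{ask}(i,\varphi))=\sup_x(\operatorname{ht}(\varphi x)+1).$$
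In Escardó's model, $\operatorname{bind}(d,g)$ replaces each leaf $j$ of $d$ by $g(j)$. The tree $D(t)$ is the value of $t\alpha$ when $\alpha$ is interpreted as $d\mapsto\operatorname{bind}(d,i\mapsto\operatorname{ask}(i,\operatorname{leaf}))$. Induction on $d$ gives
$$\operatorname{ht}(\operatorname{bind}(d,g))\le\big(\sup_j\operatorname{ht}(gj)\big)+\operatorname{ht}d,\tag{5}$$
with equality when $g$ is constant.

*Upper bound.* Let $u$ be the normal form of $t\alpha$ given by Lemma 6. It is built from numerals, $\operatorname{case}$ and applications of $\alpha$. By (5) and induction on $u$, its value has height at most $2^{h(u)}<\omega_{n+3}$.

*Lower bound.* Apply §4.1 with $\mathcal X_0$ the set of dialogue trees and
$$\lim\varphi=\operatorname{ask}(0,\varphi),\qquad L_0=\operatorname{ask}(0,\operatorname{leaf}),\qquad L_1d=\operatorname{bind}(d,j\mapsto d).$$
Here $L_0$ is the value of $\alpha0$, and $L_1$ is the value of $\lambda x.\mathsf{Rec}_{\mathbb N}\,x\,(\lambda jy.y)\,x$. For $j\ge2$, $L_j$ is the value of the $\mathsf T_{j-2}$-term $\lambda fz.\mathsf{Rec}\,z\,(\lambda i.f)(\mathsf{Succ}(\alpha0))$.

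By (5), $\operatorname{ht}(L_1d)=\operatorname{ht}(d)\cdot2$. Induction on $\theta$ therefore gives $\operatorname{ht}(L_1^\theta L_0)\ge2^\theta$. For each finite $r$, Lemma 5 shows that
$$L_1^{\omega_{n+1}(r)}L_0=L_{n+2}^rL_{n+1}\cdots L_0$$
is $D(t)$ for some closed $t\in\mathsf T_n$. The ordinals $\omega_{n+1}(r)$ are cofinal in $\omega_{n+2}$. Since $\omega\cdot\omega_{n+2}=\omega_{n+2}$, we have $2^{\omega_{n+2}}=\omega_{n+3}$, which gives the lower bound. ∎

Lemma 6 has a second consequence that we need. Let $\mu_0(g)$ be the least $j$ with $gj\ne0$, or $0$ if there is none. The following is a boldface form of the known bound for $\mathsf T$ with a search operator; compare [4].

**Lemma 7.** Let $U:\mathbb N^{\mathbb N}\to\mathbb N$ be $\mathsf T$-definable from $\mu_0$. Then each fibre of $U$ is a Borel set of class $\boldsymbol\Sigma^0_\eta$ for some $\eta<\varepsilon_0$.

*Proof.* Apply Lemma 6 to a term for $U\beta$ with free variables $\beta$ and $\mu$. The normal form is built from numerals, numerical variables, $\operatorname{case}$, and applications $\beta u$ and $\mu(\lambda x.u)$. Interpret $\mu$ as $\mu_0$.

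We show by induction on ground subterms $u$ that, for every assignment to the numerical variables, each fibre of $\beta\mapsto u$ has Borel class below $\omega\cdot h(u)$. This is trivial for numerals and variables.

Otherwise let $h(u)=s+1$. All fibres of the constituents lie in $\boldsymbol\Delta^0_{\omega s}$. The fibres of $u$ arise from these sets and from clopen sets by finitely many rounds of complements, countable unions and countable intersections. So they have class below $\omega s+\omega$.

Finally, $\omega\cdot h(u)<\varepsilon_0$. ∎

## 6. Proof of Theorem C

### 6.1 The positive part

The following lemma is provable in $\mathrm{HA}^\omega$ for every $\tau$.

**Lemma 8.** Suppose that $P$ is monotone, $\forall\alpha\,P(\bar\alpha(Y\alpha))$, and $\gamma$ is a neighbourhood function of $Y$. Then $\mathrm{BI}(S_\gamma,Q)\to\mathrm{BI}(P,Q)$.

*Proof.* Assume $P\subseteq Q$, $\mathrm{Ind}(Q)$ and $S_\gamma(a)$. If $b\sqsupseteq a$ and $|b|\ge Y\hat a$, then $Y\hat b=Y\hat a\le|b|$. Hence $P(b)$, and so $Q(b)$. Lemma 1, whose proof works for any $\tau$, gives $Q(a)$. Thus $S_\gamma\subseteq Q$. ∎

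For **C(1)**, (F2) supplies a term $Y$ with $\mathrm{HA}^\omega\vdash P(\bar\alpha(Y\alpha))$. Its free variables are parameters of $P$. Apply Theorem A and Lemma 8.

### 6.2 A provable decidable bar with a parameter of level 2

The idea is to test, along a path, countably many equations that together force a functional to be a search operator. A search operator suffices to prove that $\varepsilon_0$ has no infinite descending sequence. It does not suffice to define recursion along $\varepsilon_0$. The passage from the equations to a search operator is a form of Grilliot's trick [5].

Fix a map $\operatorname{ord}:\mathbb N\to\varepsilon_0$, primitive recursive on the standard notations, that takes every value infinitely often. Write $x\prec y$ for $\operatorname{ord}x<\operatorname{ord}y$. Call $c\in\mathbb N^*$ *descending* if $c_{i+1}\prec c_i$ whenever $i+1<|c|$.

Let $\delta_j(i)=1$ if $i=j$, and $\delta_j(i)=0$ otherwise. For $F:(\mathbb N\to\mathbb N)\to\mathbb N$, define
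$$P_F(c)\ \equiv\ \big(\exists j<|c|\ F\delta_j\ne j\big)\ \vee\ (c\text{ is not descending}).$$
This predicate is provably monotone. It has a characteristic term in $\mathsf T_0$, so we regard it as quantifier-free.

**Lemma 9.** $\mathrm{HA}^\omega\vdash\forall F\,\forall\kappa\,\exists l\,P_F(\bar\kappa l)$.

*Proof.* Put $\mathrm{Mu}(\mu,g,j)\equiv(gj=0\to g(\mu g)=0)$. First reason classically from the hypothesis $\forall g,j\,\mathrm{Mu}(\mu,g,j)$.

Every arithmetical formula has a characteristic function, because $\exists j\,\chi\vec xj=0$ is equivalent to $\chi\vec x(\mu(\chi\vec x))=0$. So we have arithmetical comprehension and full induction, that is, the system ACA. It is standard that ACA proves $\varepsilon_0$ well-founded: Gentzen's argument gives $\forall k\,(\mathrm{WO}(\omega_k)\to\mathrm{WO}(\omega_{k+1}))$ from arithmetical comprehension, and one concludes by $\Pi^1_1$-induction on $k$.

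This reasoning uses no extensionality beyond λ-conversions, which do not depend on the hypothesis. Therefore $\mathrm{WE\text{-}PA}^\omega$ proves
$$\forall\mu,\kappa\ \exists g,j,i\ \big(\mathrm{Mu}(\mu,g,j)\to\kappa(i+1)\not\prec\kappa(i)\big).\tag{6}$$
By (F3), so does $\mathrm{HA}^\omega$.

Now reason in $\mathrm{HA}^\omega$, and fix $F,\kappa$. Let $g^\dagger(i)=1$ if $i$ is the least zero of $g$, and $g^\dagger(i)=0$ otherwise. This is primitive recursive in $g$. Apply (6) to $\mu=\lambda g.Fg^\dagger$ to obtain $g,j,i$. The formula $\mathrm{Mu}(\mu,g,j)$ is decidable, so there are two cases.

* If it holds, then $\kappa(i+1)\not\prec\kappa(i)$, and so $P_F(\bar\kappa(i+2))$.
* If it fails, then $gj=0$ and $g(\mu g)\ne0$. Let $j_0\le j$ be the least zero of $g$. Then $g^\dagger=\delta_{j_0}$ pointwise. By extensionality, $F\delta_{j_0}=\mu g\ne j_0$. So $P_F(\bar\kappa(j_0+1))$. ∎

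### 6.3 Recursion along this bar is not definable

Since $\mu_0\delta_j=j$, the predicate $P_{\mu_0}(c)$ says exactly that $c$ is not descending. Identify sequences with their codes. For $\beta\in\mathbb N^{\mathbb N}$, define $U_c(\beta)\in\{0,1\}$ by well-founded recursion:
$$U_c(\beta)=1\iff\begin{cases}\beta(c)\ne0&\text{if }c\text{ is not descending},\\ \exists x\,U_{c*x}(\beta)=0&\text{if }c\text{ is descending}.\end{cases}\tag{7}$$

**Lemma 10.** $U_{\langle\rangle}$ is not $\mathsf T$-definable from $\mu_0$.

*Proof.* Say that $c$ *represents* $A\subseteq\mathbb N^{\mathbb N}$ if $A=\{y:U_c(\Psi y)=1\}$ for some continuous $\Psi:\mathbb N^{\mathbb N}\to\mathbb N^{\mathbb N}$. A sequence that is not descending represents every clopen set.

For descending $c$, let $\theta(c)$ be the ordinal of its last entry, and put $\theta(\langle\rangle)=\varepsilon_0$. We show by induction on $\theta=\theta(c)$ that $c$ represents every set $A\in\boldsymbol\Sigma^0_{1+\theta}$.

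Write $A=\bigcup_i(\mathbb N^{\mathbb N}\setminus B_i)$, and choose distinct numbers $x_i$, as follows.

* If $\theta=0$, take the $B_i$ clopen and put $x_i=i$. No child of $c$ is descending in this case.
* If $\theta>0$, take $B_i\in\boldsymbol\Sigma^0_{1+\theta_i}$ with $\theta_i<\theta$, and choose $x_i$ with $\operatorname{ord}x_i=\theta_i$.

Assign $B_i$ to the child $c*x_i$, and assign the whole space to every other child. Each child represents its assigned set, either by the induction hypothesis or by the remark on clopen sets.

The value $U_{c*x}(\beta)$ depends only on the values of $\beta$ at extensions of $c*x$. These sets of coordinates are disjoint for distinct $x$. So the continuous maps for the children combine into one continuous map. By (7), this map shows that $c$ represents $A$.

Thus every $\boldsymbol\Sigma^0_{\varepsilon_0}$ set is a continuous preimage of $\{\beta:U_{\langle\rangle}(\beta)=1\}$. The Borel classes are closed under continuous preimages and form a strict hierarchy [9, §22]. So this fibre lies in no $\boldsymbol\Sigma^0_\eta$ with $\eta<\varepsilon_0$. Lemma 7 completes the proof. ∎

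**Proof of C(2).** Let $\operatorname{lev}\tau\ge2$. Choose a $\mathsf T_0$-coding $[x,F]:\tau$ of pairs consisting of a number $x$ and a functional $F:(\mathbb N\to\mathbb N)\to\mathbb N$. Call its projections $\operatorname{num}$ and $\operatorname{fun}$, and apply $\operatorname{num}$ to sequences entrywise. Put
$$P(a)\equiv P_{\operatorname{fun}(\hat a0)}(\operatorname{num}a).$$
This predicate is quantifier-free and has no parameters. It is provably monotone, since $P(\langle\rangle)$ is false and extending a nonempty sequence preserves its first entry. By Lemma 9 it is provably a bar.

Take $Q=Q_P$, with $\sigma=\mathbb N$ and with $G,H$ variables. Suppose that $\mathrm{HA}^\omega\vdash\mathrm{BI}(P,Q)$. By monotonicity and Lemma 4, $\mathrm{HA}^\omega+\mathrm{AC}\vdash Q(\langle\rangle)$. By (F1), there is a $\mathsf T$-term $f$ in $G,H$ such that $fb=\Phi_P(f,b)$ for all $b$. Substitute
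$$Ga=\min(\beta(\operatorname{num}a),1),\qquad Hah=\begin{cases}1&\text{if }\exists x\ h[x,\mu_0]=0,\\0&\text{otherwise.}\end{cases}$$
Both are $\mathsf T_0$-definable from $\beta$ and $\mu_0$. The function
$$c\mapsto f\langle[c_0,\mu_0],\dots,[c_{|c|-1},\mu_0]\rangle$$
satisfies the recursion (7), whose solution is unique. Hence $f\langle\rangle=U_{\langle\rangle}(\beta)$, contrary to Lemma 10.

For $\tau=\mathbb N$, use $P_F$ with $F$ as a parameter. The extracted term now also contains $F$. Substitute $\mu_0$ for $F$, and omit the pairing from $G$ and $H$. The same contradiction follows. ∎

**Proof of C(3).** Keep the parameter-free $P$ and the formula $Q$ above. By (F2) and bounded search, there is a closed term $Y$ such that, provably, $Y\alpha$ is the least $l$ with $P(\bar\alpha l)$.

Let $\gamma_0(a)=l+1$ if the shortest initial segment of $a$ satisfying $P$ has length $l$. Let $\gamma_0(a)=0$ if there is no such segment. Then $\gamma_0\in\mathsf T_0$, and it is provably a neighbourhood function of $Y$.

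If $\mathrm{BI}(S_\gamma,Q)$ were provable for some provable neighbourhood function $\gamma$ of $Y$, then Lemma 8 would give a proof of $\mathrm{BI}(P,Q)$. We have just shown that there is none. ∎
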